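\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\Cg{{{\mathbb C}_g}}
\newcommand\Mg{{{\mathbb M}_g}}
\newcommand\cX{{\mathcal X}}
\newcommand\dd{\partial}
\newcommand\dc{\overline{\partial}}
\newcommand\hatPhi{{\widehat{\Phi}}}
\newcommand\wone{\omega_{(1)}}
\newcommand\wtwo{\omega_{(2)}}

\begin{document}

\title[The Abel-Jacobi map and Kawazumi's formula]
{The Abel-Jacobi map and Kawazumi's formula\\
for the Arakelov-Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawazumi expressed the difference between two Chern forms of the
relative tangent bundle of the universal Riemann surface, one coming
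from the Arakelov-Green function and the other from the first Johnson
homomorphism, as the second variation of a function $a_g$.
We give a short self-contained proof for every genus $g\geq 1$.
All three terms are obtained from one fiber integral, built out of the
differential of the Abel-Jacobi map. The companion formula for the
first Morita-Mumford class follows, with its sign corrected.
\end{abstract}

\maketitle

\begin{center}
Introduction
\end{center}

Let $\Mg$ be the moduli space of compact Riemann surfaces of genus
$g\geq1$, and $\Cg$ the universal family over it. The Chern class of
the relative tangent bundle has two representatives constructed from
harmonic $1$-forms. One is the curvature form $e^A$ of the metric
defined by the Arakelov-Green function $G$ \cite{A}. The other has its
origin in topology. Morita \cite{Mo} obtained this class, and also the
first Morita-Mumford class $e_1$, by contracting the square of his
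extension of the first Johnson homomorphism \cite{J}. Kawazumi
\cite{K1} represented the extension, up to sign, by a twisted $1$-form
$\eta_1$, the first term of a flat connection. Applied to $\eta_1$,
Morita's contractions produce $2$-forms $e^J$ and $e^J_1$.

In \cite{K2} Kawazumi introduced a function $a_g:\Mg\to\bR$ and
showed that it measures the difference between $e^A$ and $e^J$. The
invariant $\varphi=2\pi a_g$ was found independently by Zhang
\cite{Z}. Our purpose is to give a simple proof of Kawazumi's theorem.
All the definitions are recalled in \S\ref{s-def}.

\begin{theorem}[= Theorem \ref{main}]\label{intro1}
For $g\geq1$ we have, on $\Cg$,
$$
e^A-e^J=\frac{-2\sqrt{-1}}{2g(2g+1)}\dd\dc a_g.
$$
\end{theorem}

A few more lines compare $e^J_1$ with the integral $e^F_1$ of
$(e^J)^2$ along the fiber.

\begin{theorem}[= Theorem \ref{second}]\label{intro2}
For $g\geq2$ the form $e^J_1$ descends to $\Mg$, and
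$$
\frac{-2\sqrt{-1}}{2g(2g+1)}\dd\dc a_g
=\frac{1}{(2g-2)^2}(e^J_1-e^F_1).
$$
\end{theorem}

\begin{corollary}
For $g\geq2$ we have $(2g-2)^2(e^A-e^J)=e^J_1-e^F_1$ on $\Cg$.
\end{corollary}

Two points need attention when these statements are compared with
\cite{K2}. First, our $a_g$ is the function defined in
\cite[\S1]{K2} and used in the proofs there. Its expression by an
orthonormal basis, printed in that paper, lacks a factor $\frac12$;
see (\ref{basis}). Second, Theorem 0.2 and Corollary 0.3 of \cite{K2}
have $e^F_1-e^J_1$ in place of $e^J_1-e^F_1$. That sign has to be
reversed, as we explain at the end of \S\ref{s-e1}.

The original proof of Theorem \ref{intro1} computes the
quasiconformal variations of $a_g$ and $G$, matches them with the
second term $\eta_2$ of the connection, and invokes the flatness
established in \cite{K1}. That of Theorem \ref{intro2} is an explicit
calculation of the second variation; see also \cite{DGPR}.
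The work closest to ours is de Jong's alternative proof \cite{dJ}, for
$g\geq2$. It uses the metrized Deligne pairing and the theorem of Hain
and Pulte \cite{P} which relates the pointed harmonic volume to the
Ceresa cycle. To return to the form $\eta_1$ it relies on
\cite[\S8]{K1}.

None of these results is needed here. Apart from classical facts on
harmonic forms, Abelian integrals and the Green function, we use only
Stokes' theorem and the Poincar\'e-Lelong formula. Let $\theta$ be the
differential of the Abel-Jacobi map in flat real coordinates. The
intersection pairing gives $2$-forms $b=\theta\cdot\theta$ on a
pointed family of surfaces and $k=\theta_x\cdot\theta_y$ on its fiber
square. The point is to pair $\log G$ with the $4$-form
$$
\Psi=k^2-b_xb_y.
$$
The fiber integral of $(\log G)\Psi$ is $4\pi a_g$. Since $\Psi$
vanishes on the diagonal, applying $\dd\dc$ merely replaces $\log G$
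by its curvature form. Of that form only two terms contribute, and
they give $e^A$ and $e^J$.

Several ingredients have predecessors. The idea of applying the
Poincar\'e-Lelong formula under a fiber integral for $a_g$ is de
Jong's \cite[Proposition 5.3]{dJ}. Proposition \ref{split} is a
reformulation of his identity (K3), and on a single surface it is due
to Arakelov \cite[Proposition 3.1]{A}. We prove it directly, by an
argument modeled on the see-saw principle. Lemma \ref{reproduce} for
Chern forms appears in \cite[\S5]{JL}. Proposition \ref{eta} is in
substance the pointed version of Harris' formula for the variation of
the harmonic volume \cite{H}; compare \cite[\S8]{K1} and
\cite[\S3]{dJ}. The calculus of fiber integrals of $\theta$ imitates,
on the level of forms, that of the twisted Morita-Mumford classes of
Kawazumi and Morita \cite{KM}. What we add is the direct proofs of the
two propositions and the use of $\Psi$.

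\tableofcontents

\section{The function $a_g$ and the $2$-forms.}\label{s-def}

This section collects the definitions, in the normalization of
\cite{K2}.

Let $C$ be a compact Riemann surface of genus $g\geq1$. We write
$\alpha'$ and $\alpha''$ for the parts of type $(1,0)$ and $(0,1)$ of
a $1$-form $\alpha$, and put
$$
*\alpha:=-\sqrt{-1}\alpha'+\sqrt{-1}\alpha'',\qquad
D:=\frac{1}{2\pi\sqrt{-1}}\dd\dc.
$$
Let $H:=H_1(C;\bC)$, with intersection pairing
$m(Z\otimes W)=Z\cdot W$. For forms with values in tensor powers of
$H$, juxtaposition means the wedge product of the forms together with
the tensor product of the coefficients, and
$\alpha\cdot\beta:=m(\alpha\beta)$. Note that
$\alpha\cdot\beta=\beta\cdot\alpha$ for $H$-valued $1$-forms.

Let $\{X_i\}_{i=1}^{2g}$ be a real symplectic basis of $H$, and
$\{\xi_i\}$ the dual basis of harmonic $1$-forms. Put
$\wone:=\sum\xi_iX_i$. Arakelov's volume form is
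$B:=\frac1{2g}\wone\cdot\wone$. From
$\int_C\xi_i\xi_j=X_i\cdot X_j$ we get
\begin{equation}\label{dual}
\int_CB=1,\qquad \int_C(Z\cdot\wone)\,\wone=-Z\quad(Z\in H).
\end{equation}
The logarithm $u:=\log G$ of the Arakelov-Green function is the
symmetric function on $C\times C$, singular on the diagonal, which is
determined by
\begin{equation}\label{green}
Du(\,\cdot\,,y)=B-\delta_y,\qquad \int_Cu(\,\cdot\,,y)\,B=0.
\end{equation}
Thus $G$ is the square of the function used in \cite{A} and
\cite{dJ}. The Green operator is
$\hatPhi(\Omega)(x)=\frac1{4\pi}\int_Cu(x,\,\cdot\,)\Omega$, and
\begin{equation}\label{ag}
a_g(C):=(m\otimes m)\int_C\wone\hatPhi(\wone\wone)\wone
=\frac1{4\pi}\int_{C\times C}u\,\bigl(\wone(x)\cdot\wone(y)\bigr)^2.
\end{equation}
If $\{\psi_i\}_{i=1}^g$ are holomorphic $1$-forms with
$\frac{\sqrt{-1}}2\int_C\psi_i\overline{\psi_j}=\delta_{ij}$, then
$\wone(x)\cdot\wone(y)$ equals
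$\frac{\sqrt{-1}}2\sum_i(\psi_i(x)\overline{\psi_i}(y)
+\psi_i(y)\overline{\psi_i}(x))$. This gives the following formula,
which we record only for comparison:
\begin{equation}\label{basis}
a_g(C)=-\frac12\sum_{i,j=1}^g\int_C\psi_i\wedge\overline{\psi_j}\,
\hatPhi(\overline{\psi_i}\wedge\psi_j).
\end{equation}

Now take a point $P_0\in C$. Let $K$ be a real $H^{\otimes2}$-valued
solution of
\begin{equation}\label{K}
d*dK=\wone\wone-\Bigl(\int_C\wone\wone\Bigr)\delta_{P_0},
\end{equation}
and put $\wtwo:=*dK$. The singularity of $K$ at $P_0$ is logarithmic,
so $\wtwo$ is integrable. Let $N$ be the sum of the three cyclic
permutations of $H^{\otimes3}$. By definition $\eta_1$ is the real
$H^{\otimes3}$-valued $1$-form on $\Cg$ whose $(1,0)$-part at
$[C,P_0]$ is the quadratic differential
$$
Q:=N(\wone'\otimes\wtwo'+\wtwo'\otimes\wone')
=2N(\wone'\otimes\wtwo').
$$
This means the following. Let $v$ be the tangent vector at $t=0$ of a
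smooth path $(C_t,P_t)$, and let $f^t:(C,P_0)\to(C_t,P_t)$ be a smooth
family of diffeomorphisms with $f^0=1_C$. Let $\mu^t$ be the complex
dilatation of $f^t$, and $\mu$ its derivative at $t=0$. Then
\begin{equation}\label{defeta}
\eta_1(v)=2\,\Re\int_CQ\mu,
\end{equation}
where $Q\mu=Q(z)\mu(z)\,dz\wedge d\overline z$ in a local coordinate.
Define $M_1,M_2:H^{\otimes6}\to\bC$ by $M_1:=m\otimes m\otimes m$ and
$M_2(Z_1Z_2Z_3W_1W_2W_3):=\prod_{i=1}^3(Z_i\cdot W_i)$. Then
\begin{align}
e^J&:=-\frac1{2g(2g+1)}(M_1+M_2)(\eta_1\eta_1),\label{eJ}\\
e^J_1&:=\frac1{2g+1}\bigl(-3M_1+(2g-2)M_2\bigr)(\eta_1\eta_1),
\qquad e^F_1:=\int_{\text{fiber}}(e^J)^2.\label{eJ1}
\end{align}

The theorems are local on $\Cg$. So from now on we fix a holomorphic
family $\pi:\cX\to S$ of compact Riemann surfaces of genus $g$ over a
polydisc, with a holomorphic section $s$. We regard $a_g$, $\eta_1$,
$e^A$, $e^J$, $e^J_1$ and $e^F_1$ as forms on the base $S$ of this
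pointed family. The homology groups of the fibers are identified with
one space $H$ by parallel transport.

Let $(x,y)$ denote a point of $\cX^2:=\cX\times_S\cX$, and let
$\Delta:\cX\to\cX^2$ be the diagonal. A form $\alpha$ on $\cX$ has two
pullbacks $\alpha_x$ and $\alpha_y$ to $\cX^2$. Pullbacks from $S$ are
not indicated. We write $\int_x$ and $\int_y$ for the two fiber
integrals from $\cX^2$ to $\cX$, over the indicated variable, $\pi_*$
for the one from $\cX$ to $S$, and $\iint=\pi_*\int_x=\pi_*\int_y$.
These operations are linear over forms on the base and, for smooth
forms, compatible with base change. They extend to currents and
commute with $\dd$ and $\dc$.

Harmonic forms and solutions of the Poisson equation depend smoothly
on parameters. In particular, as is well known, $G$ is the squared
norm of the canonical section of $\mathcal O(\Delta)$ for a smooth
Hermitian metric over $\cX^2$. Let $R$ be its Chern form. It is a
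smooth closed real $(1,1)$-form, symmetric in $x$ and $y$, and the
Poincar\'e-Lelong formula reads
\begin{equation}\label{PL}
Du=R-\delta_\Delta.
\end{equation}
By (\ref{green}), $R$ restricts to $B$ on the fibers of both
projections. The form $e^A$ is defined by restricting $R$ to the
diagonal. On $S$ this means $e^A=s^*\Delta^*R$.

\section{The $1$-form $\eta_1$ as a fiber integral.}\label{s-eta}

In this section we express $\eta_1$ through the Abel-Jacobi map
$$
A:\cX\to H_1(C;\bR)/H_1(C;\bZ),\qquad
A(x):=\int_{s(\pi(x))}^x\wone,
$$
where the path lies in the fiber through $x$. The target is a fixed
real torus, so $\theta:=dA$ is a real $H$-valued $1$-form on $\cX$.
For every fiber $C$ it satisfies
\begin{equation}\label{theta}
d\theta=0,\qquad \theta\vert_C=\wone,\qquad s^*\theta=0.
\end{equation}
We define closed real $2$-forms on $\cX^2$ and on $\cX$ by
$$
k:=\theta_x\cdot\theta_y=\theta_y\cdot\theta_x,\qquad
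b:=\theta\cdot\theta=\Delta^*k.
$$
Then $b\vert_C=2gB$, and (\ref{dual}) gives
\begin{equation}\label{contract}
\pi_*b=2g,\qquad \int_xk\,\theta_x=-\theta,\qquad
\int_xk^2=\Bigl(\int_xk\,\theta_x\Bigr)\cdot\theta=-b.
\end{equation}

\begin{lemma}\label{type}
The forms $k$ and $b$ are of type $(1,1)$.
\end{lemma}
\begin{proof}
Extend a holomorphic $1$-form on a fiber $C$ to a holomorphic family
$\psi$ of such forms on the nearby fibers. Its class $[\psi]\in H^*$
is a holomorphic function on the base, and the Abelian integral
$\langle[\psi],A\rangle=\int_s^x\psi$ is locally a holomorphic
function on $\cX$. Applying $\dc$, we get
$\langle[\psi],\theta''\rangle=0$. Hence at the points of $C$ the form
$\theta''$ takes its values in the annihilator of $H^{1,0}(C)$, which
is an isotropic subspace of $H$. So the $(0,2)$-part
$\theta''_x\cdot\theta''_y$ of $k$ is zero. Since $k$ is real and
$b=\Delta^*k$, the lemma follows.
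\end{proof}

\begin{proposition}\label{eta}
$$
\eta_1=\pi_*(\theta\theta\theta).
$$
\end{proposition}
\begin{proof}
Take a path in $S$, and let $v$, $f^t$ and $\mu$ be as in
(\ref{defeta}). A dot denotes the derivative at $t=0$. Let $\phi^t$ be
the pullback by $f^t$ of the holomorphic form $\wone'$ of $C_t$. It is
closed, and locally a multiple of $dz+\mu^t(z)d\overline z$, where
$\mu^0=0$. Hence
\begin{equation}\label{phidot}
d\dot\phi=0,\qquad (\dot\phi)''=\wone'\mu.
\end{equation}
The pullback of $\theta$ by $(P,t)\mapsto f^t(P)$ has the form
$\phi^t+\overline{\phi^t}+F^tdt$. By (\ref{theta}), the smooth
$H$-valued function $F:=F^0$ on $C$ satisfies $dF=2\Re\dot\phi$ and
$F(P_0)=0$. Contracting with $\dd/\dd t$, we find
$$
\pi_*(\theta\theta\theta)(v)
=\int_C(F\wone\wone-\wone F\wone+\wone\wone F)
=N\int_CF\wone\wone.
$$
By (\ref{K}), $F(P_0)=0$ and Stokes' theorem,
$$
\int_CF\wone\wone=\int_CF\,d\wtwo=-2\,\Re\int_C\dot\phi\wedge\wtwo.
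$$
Now $\wtwo=*dK=2\wtwo'+\sqrt{-1}\,dK$, and
$\int_C\dot\phi\wedge dK=0$ because $\dot\phi$ is closed. So
(\ref{phidot}) gives
$$
-\int_C\dot\phi\wedge\wtwo=-2\int_C(\wone'\mu)\wedge\wtwo'
=2\int_C(\wone'\otimes\wtwo')\mu.
$$
Therefore
$\pi_*(\theta\theta\theta)(v)=2\,\Re\int_CQ\mu=\eta_1(v)$.
\end{proof}

\begin{corollary}\label{M}
$$
M_1(\eta_1\eta_1)=\iint k\,b_xb_y,\qquad
M_2(\eta_1\eta_1)=-\iint k^3.
$$
\end{corollary}
\begin{proof}
By Fubini's theorem
$\eta_1\eta_1=\iint\theta_x\theta_x\theta_x\theta_y\theta_y\theta_y$.
The map $M_1$ sends the integrand to $b_xkb_y$. The map $M_2$ sends it
to $-k^3$, since three transpositions of $1$-forms are needed to pass
from the order $xxxyyy$ to $xyxyxy$.
\end{proof}

\section{The curvature of the Green function.}\label{s-R}

Next we describe $R$ in terms of $k$. Let $\gamma$ be the pullback of
$R$ to $\cX$ by $x\mapsto(x,s(\pi(x)))$. It is a closed real
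$(1,1)$-form with $\gamma\vert_C=B$ and $s^*\gamma=e^A$.

A smooth closed $(p,p)$-form $\beta$ on $\cX^2$ is killed by both
$\dd$ and $\dc$. Hence (\ref{PL}) implies
\begin{equation}\label{push}
D\int_xu\,\beta=\int_xR\,\beta-\Delta^*\beta.
\end{equation}

\begin{lemma}\label{reproduce}
We have $\int_xR\,\alpha_x=\alpha$ for $\alpha=b$, $\gamma$ and
$\theta$. Moreover
\begin{equation}\label{gamma}
\pi_*(\gamma b)=0,\qquad \pi_*(\gamma^2)=e^A,\qquad
\pi_*(\gamma\theta)=0.
\end{equation}
\end{lemma}
\begin{proof}
If $\alpha$ is $b$ or $\gamma$, then $\int_xu\,\alpha_x=0$ by
(\ref{green}), and we apply (\ref{push}) to $\beta=\alpha_x$. For
$\alpha=\theta$ we use
$$
(R-\delta_\Delta)\,\theta_x
=\frac1{2\pi\sqrt{-1}}\,d(\dc u\wedge\theta_x).
$$
The $2$-form $\dc u\wedge\theta_x$ is locally integrable, and its
integral over $x$ is the function
$y\mapsto\int_C\dc u(\,\cdot\,,y)\wedge\wone'$. This function is zero
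by Stokes' theorem, since $\wone'$ is holomorphic. Hence
$\int_xR\,\theta_x=\theta$. In all three cases, pulling back by $s$
gives $\pi_*(\gamma\alpha)=s^*\alpha$, which is (\ref{gamma}).
\end{proof}

\begin{proposition}\label{split}
$$
R=\gamma_x+\gamma_y-e^A-k.
$$
\end{proposition}
\begin{proof}
Consider the closed real $(1,1)$-form $\rho:=R+k-\gamma_x$ and the
projection $p:(x,y)\mapsto y$. On every fiber of $p$ the form $\rho$
restricts to $B+0-B=0$. By Lemma \ref{reproduce} and (\ref{contract}),
\begin{equation}\label{orth}
\int_x\rho\,\theta_x=\theta-\theta-0=0.
\end{equation}
We claim that $\rho$ is a pullback by $p$.

Let $v$ be a local vector field of type $(0,1)$ on $\cX$, and $V$ a
smooth lift of $v$ through $p$, also of type $(0,1)$. Let $\chi$ be
the restriction of the $(1,0)$-form $\iota_V\rho$ to a fiber $C$ of
$p$. The flows of the real and imaginary parts of $V$ map fibers to
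fibers, so $d\iota_V\rho=L_V\rho$ restricts to zero on $C$. Thus
$\chi$ is closed, and hence holomorphic. Evaluating (\ref{orth}) on
$v$ and using $\rho\vert_C=0$, we get $\int_C\chi\wedge\wone=0$. In
particular $\int_C\chi\wedge\overline\chi=0$, so $\chi=0$. Since
$\rho$ is real, $\iota_{\overline V}\rho$ restricts to zero on $C$ as
well. Together with $\rho\vert_C=0$ this shows that $\iota_W\rho=0$
for every vector $W$ tangent to a fiber. As $\rho$ is closed and the
fibers are connected, the claim follows.

Write $\rho=\sigma_y$. Pulling back by $y\mapsto(s(\pi(y)),y)$, and
using $s^*\theta=0$ and the symmetry of $R$, we obtain
$\sigma=\gamma-e^A$.
\end{proof}

\section{Comparison of $e^A$ and $e^J$.}\label{s-main}

We can now prove the main theorem.

\begin{theorem}\label{main}
For $g\geq1$,
$$
e^A-e^J=\frac{-2\sqrt{-1}}{2g(2g+1)}\dd\dc a_g.
$$
\end{theorem}
\begin{proof}
Put $\Psi:=k^2-b_xb_y$. It is a closed $(2,2)$-form by Lemma
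\ref{type}, and $\Delta^*\Psi=b^2-b^2=0$. By (\ref{green}) and
(\ref{ag}) we have $\iint u\Psi=4\pi a_g$. Hence (\ref{push}) and
Proposition \ref{split} give
$$
-2\sqrt{-1}\,\dd\dc a_g=D\iint u\Psi=\iint R\Psi
=\iint(\gamma_x+\gamma_y)\Psi-e^A\iint\Psi-\iint k\Psi.
$$
By (\ref{contract}) and symmetry,
$\int_x\Psi=\int_y\Psi=-(2g+1)b$. So the first integral on the right
is $-2(2g+1)\pi_*(\gamma b)$, which is zero by (\ref{gamma}), and
$\iint\Psi=-2g(2g+1)$. Finally Corollary \ref{M} and (\ref{eJ}) give
$$
\iint k\Psi=-(M_1+M_2)(\eta_1\eta_1)=2g(2g+1)e^J.
$$
Thus $-2\sqrt{-1}\,\dd\dc a_g=2g(2g+1)(e^A-e^J)$.
\end{proof}

\section{Comparison of $e^J_1$ and $e^F_1$.}\label{s-e1}

In this last section $\varepsilon$ denotes the right hand side of
Theorem \ref{main}, which is a $2$-form on $\Mg$.

\begin{theorem}\label{second}
We have
$$
e^J_1-e^F_1=(2g-2)^2\varepsilon.
$$
In particular $e^J_1$ descends to $\Mg$.
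\end{theorem}
\begin{proof}
Put $E:=M_1(\eta_1\eta_1)$. Eliminating $M_2$ from (\ref{eJ}) and
(\ref{eJ1}), we get $e^J_1=-E-2g(2g-2)e^J$. By Theorem \ref{main} this
reads
\begin{equation}\label{J1}
e^J_1=-E-2g(2g-2)e^A+2g(2g-2)\varepsilon.
\end{equation}
Next apply (\ref{push}) to $\beta=b_xb_y$, for which
$\int_xu\,\beta=0$. With Proposition \ref{split}, (\ref{gamma}) and
Corollary \ref{M} we obtain
$$
\pi_*(b^2)=\iint R\,b_xb_y=-4g^2e^A-E.
$$
By Theorem \ref{main} and Proposition \ref{split}, the pullback of
$e^J$ by the classifying map $\cX\to\Cg$ is
$\Delta^*R-\varepsilon=(2\gamma-b)-(e^A+\varepsilon)$, where the last
bracket comes from $S$. Since $\pi_*(2\gamma-b)=2-2g$, it follows from
(\ref{gamma}) that
\begin{align*}
e^F_1&=\pi_*\bigl((2\gamma-b)^2\bigr)+2(2g-2)(e^A+\varepsilon)\\
&=4e^A-4g^2e^A-E+2(2g-2)(e^A+\varepsilon)\\
&=-E-2g(2g-2)e^A+2(2g-2)\varepsilon.
\end{align*}
Subtracting this from (\ref{J1}) proves the theorem.
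\end{proof}

We close with a comment on the sign. The formula
$e^F_1-e^J_1=(2g-2)^2\varepsilon$ is stated in
\cite[Theorem 0.2]{K2} and repeated in Theorem 1.3 of the arXiv
version of \cite{dJ}. Together with Theorem \ref{second} it would
force $\dd\dc a_g=0$, whereas this form is nonzero for every $g\geq2$
by \cite[Theorem E]{JL}. Our sign can also be checked against
de Jong's identities (K1) and (K2) in \cite[Theorem 1.4]{dJ}. With
$e^A_1:=\int_{\text{fiber}}(e^A)^2$ they yield
$e^J_1=e^A_1+2g(2g-2)\varepsilon$ and
$e^F_1=e^A_1+2(2g-2)\varepsilon$, in agreement with Theorem
\ref{second}.

\end{document}
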